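\documentclass[letterpaper,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\affSn}{\overline{\Sym_n}}
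\newcommand{\extSn}{\widetilde{\Sym_n}}
\newcommand{\RSYT}{\mathrm{RSYT}}
\newcommand{\ades}{\overline{\mathrm{des}}}
\newcommand{\adeg}{\overline{\mathcal{D}}}
\newcommand{\awg}{\overline{\Gamma}}
\newcommand{\pwg}{\overline{\Gamma}^{\mathrm{per}}}
\newcommand{\qwg}{\overline{\Gamma}^{\mathrm{quot}}}
\newcommand{\ra}{\triangleright}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{$W$-graphs of arbitrary shape in affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the affine dual equivalence graph of any shape $\lambda$ is the undirected part of a $W$-graph with nonnegative integer weights, and we classify all such $W$-graphs. They are the specializations of one graph whose weights are characters of a product of general linear groups. In particular, the $W$-graph is unique exactly when the parts of $\lambda$ are distinct. We also prove that Lusztig's periodic $W$-graphs of type $A$ have nonnegative edge weights, and we locate their quotients in the classification.
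\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A $W$-graph, in the sense of Kazhdan and Lusztig \cite{kl79}, records the action of a Hecke algebra on a distinguished basis. Stembridge \cite{ste08} singled out the \emph{admissible} $W$-graphs, which share the basic features of those attached to cells. For symmetric groups the admissible cells are known. Chmutov \cite{chm15} proved that their undirected edges form dual equivalence graphs, and Nguyen \cite{ngu20} proved that the directed edges are then forced.

In affine type $A$ the corresponding objects are the \emph{affine dual equivalence graphs} $\adeg_\lambda$ of \cite{cpy18,clp23}, whose vertices are the tabloids of shape $\lambda$. Kim and Pylyavskyy \cite{kp20} asked whether directed edges can be added to $\adeg_\lambda$ so as to give a $W$-graph, and in how many ways. The relevant graphs are \emph{nb-admissible}, that is, admissible but not necessarily bipartite. For two-row shapes they constructed such a graph and showed that it is unique precisely when the rows are unequal. Assuming that the edge weights of Lusztig's periodic $W$-graph \cite{lus97} are nonnegative, they compared their graph with a quotient of his, and they conjectured an extension to all shapes. We are not aware of a later treatment of their question beyond two rows. Here we answer it for every $\lambda$.

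Our first goal is existence. Let $G_\lambda=\prod_i GL_{m_i}$, where $m_1,m_2,\dots$ are the multiplicities of the parts of $\lambda$. In Theorem \ref{thm:univ} we obtain a $W$-graph on the tabloids of shape $\lambda$ whose weights are characters of representations of $G_\lambda$. Replacing each character by its dimension gives an nb-admissible graph with undirected part $\adeg_\lambda$. This step is a fairly short deduction from the known structure of cells. That structure was determined by Xi \cite{xi02}, see also \cite{kp23}, and we use it in the form given by Chapelier-Laget, Guilhot, Little and Parkinson \cite{cglp}.

Our second and main goal is the classification, Theorem \ref{thm:main}: \emph{every} nb-admissible $W$-graph with undirected part $\adeg_\lambda$ is a specialization of this one graph. The specializations are given by commuting integer matrices of size $\gcd(m_1,m_2,\dots)$, one for each fundamental representation of $\prod_i SL_{m_i}$. No cyclic symmetry is assumed. It follows that there is exactly one graph if the parts of $\lambda$ are distinct, and that there are infinitely many otherwise.

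Finally, we prove in Theorem \ref{thm:per} that the edge weights of the periodic $W$-graphs of type $A$ are weight multiplicities of representations of $G_\lambda$. So the positivity hypothesis of \cite{kp20} holds for all shapes, and the quotient of the periodic graph is the specialization by dimensions. For two unequal rows this makes the comparison theorem of \cite{kp20} unconditional. For two equal rows it shows that this theorem needs a correction, because the quotient has edges of weight $2$.

We do not give a combinatorial rule for the weights, which involve leading coefficients of Kazhdan--Lusztig polynomials. We also prove positivity only for the edge weights of the periodic graph, not for all coefficients of the periodic polynomials. The latter question is related, through \cite{lus99}, to the work of Bezrukavnikov and Mirkovi\'c \cite{bm13}, which we do not use. Several of our tools are adapted from elsewhere. Reduction at $v=\infty$ follows Kashiwara \cite{kas91}, Lemma \ref{lem:transport} is an analogue of arc transport \cite{chm15}, and our transfer operators are the divided powers of skew Howe duality \cite{ckm14}.

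The paper is arranged as follows. Section 2 fixes notation, and Section 3 collects general lemmas on $W$-graphs. In Section 4 we construct the graph with weights in the character ring of $G_\lambda$. Section 5 contains the classification. Section 6 treats periodic $W$-graphs and returns to two-row shapes.

\section{Definitions and Notations}

\subsection{Hecke algebras}
Fix $n\ge3$ and a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, with conjugate $\lambda'$. Partitions are compared in dominance order. The affine symmetric group $\affSn$ has simple reflections $s_i$, $i\in\bZ/n$, and $\extSn=\affSn\rtimes\langle\omega\rangle$, where $\omega s_i\omega^{-1}=s_{i+1}$.

Let $\cH$ be the Hecke algebra of $\extSn$ over $\bZ[v^{\pm1}]$, with $(T_i-v)(T_i+v^{-1})=0$. Its Kazhdan--Lusztig basis is $C_w\in T_w+\sum_{y<w}v^{-1}\bZ[v^{-1}]T_y$. Put $C_i=T_i+v^{-1}$ and $\delta=v+v^{-1}$. Let $\cH_\delta$ be the $\bZ[\delta]$-subalgebra generated by the $C_i$ and $\omega^{\pm1}$. It is graded by $\deg C_i=0$ and $\deg\omega=1$. Quantum integers $[k]$ and binomials $\qbin{k}{s}$ are symmetric in $v$ and $v^{-1}$. We extend scalars to $\bQ(v)$ without comment.

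For $K\subsetneq\bZ/n$ let $w_K$ be the longest element of the corresponding parabolic subgroup. Then $C_{w_K}^2=\pi_KC_{w_K}$, where $\pi_K$ has leading term $v^{\ell(w_K)}$. The idempotent $\one_K=C_{w_K}/\pi_K$ projects any module onto the vectors on which all $C_i$, $i\in K$, act by $\delta$. By the Kazhdan--Lusztig recursion, $\cH_\delta C_{w_K}$ has as a $\bZ[\delta]$-basis the $C_w$ such that $K$ is contained in the right descent set of $w$.

For a composition $\alpha$ of $n$, with zero parts allowed, let $J_\alpha$ be the set of $i\in[1,n-1]$ that are not partial sums of $\alpha$. Put $\one_\alpha=\one_{J_\alpha}$ and $J=J_{\lambda'}$. Let $\cH_n$ be the Hecke algebra of $\Sym_n$ over $\bQ(v)$. We label its simple modules $S^\mu$ so that $\dim\one_\alpha S^\mu$ is the Kostka number $K_{\mu',\alpha}$.

\subsection{Tabloids as words}
We identify a tabloid of shape $\lambda$ with the word $x=x_1\cdots x_n$ in which $x_i$ is the row containing $i$. Thus $\RSYT(\lambda)$ is the set of words of content $\lambda$. Positions are read modulo $n$, and
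\[
\ades(x)=\{i\in\bZ/n\mid x_i<x_{i+1}\},\qquad \sigma x=x_nx_1\cdots x_{n-1}.
\]
A \emph{column} is a strictly increasing word, which we identify with its set of letters. Let $x^\circ$ be the concatenation of the columns $[1,\lambda'_1],[1,\lambda'_2],\dots$. It is the only word with $\ades(x)\supset J$.

\subsection{Knuth moves}
A \emph{Knuth move} exchanges two cyclically adjacent letters and makes the old and new descent sets incomparable. Suppose that $i,j\in\bZ/n$ are adjacent, $j\in\ades(x)$ and $i\notin\ades(x)$. Then exactly one Knuth move leads to a word $x^*$ with $i\in\ades(x^*)$ and $j\notin\ades(x^*)$. We call it the move of \emph{type} $(i,j)$. The graph $\adeg_\lambda$ has vertex set $\RSYT(\lambda)$, labels $\ades$, and the Knuth moves as edges.

Column insertion, from left to right, assigns to any word an insertion tableau and a recording tableau of the same \emph{shape}. We use the following classical facts \cite{ful97,lot02}.
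\begin{enumerate}[label=(K\arabic*)]
\item Two words are joined by non-cyclic Knuth moves if and only if they have the same insertion tableau. The recording tableau determines the non-cyclic descents, and it determines how such a move changes the recording tableau.
\item The shape of a word dominates its sorted content. In case of equality the content determines the insertion tableau. The shape of a concatenation of columns of sizes $\alpha$ is dominated by the conjugate of sorted $\alpha$. In case of equality $\alpha$ determines the recording tableau.
\item Any word in $\RSYT(\lambda)$ can be reached from some $\sigma^jx^\circ$ by Knuth moves. This is the connectedness of the cyclage graph of Lascoux and Sch\"utzenberger.
\end{enumerate}
A word in $\RSYT(\lambda)$ is \emph{standard} if it has shape $\lambda$, equivalently if it is a lattice word. The standard words form the class of $x^\circ$ under non-cyclic Knuth moves.

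\subsection{Blocks and characters}
A \emph{block} is a maximal set $B\subset[1,l]$ of rows of equal length. Put $G_\lambda=\prod_BGL_{|B|}$ and $d=\gcd_B|B|$. The character ring $\cR$ of $G_\lambda$ consists of the elements of $\bZ[z_1^{\pm1},\dots,z_l^{\pm1}]$ that are symmetric in each block. It is graded by total degree. Write $z_S=\prod_{i\in S}z_i$, and let $e_k(B)$ be the $k$-th elementary symmetric polynomial in the variables of $B$. Then $\cR$ is freely generated by the $e_k(B)$ with $0<k<|B|$ and the invertible elements $z_B$. The monomials in $\cR$ are the products of the $z_B^{\pm1}$, and we call them \emph{linear characters}.

\subsection{Cells}
The two-sided cells $\mathbf c_\mu$ of $\extSn$ are indexed by partitions, with $w_{J_{\mu'}}\in\mathbf c_\mu$, and they are ordered by dominance \cite{lus85,shi86,shi96}. Let $\cC$ be the left cell of $w_J$. If the right descent set of $w$ contains $J$, then either $w\in\cC$ or $w\in\mathbf c_\mu$ with $\mu<\lambda$, by \cite[P9]{lus03}. In particular, $\cC\cap\cC^{-1}$ consists of the $w\in\cC$ whose left descent set contains $J$.

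\begin{lem}\label{lem:kill}
Let $M$ be an $\cH$-module over a field containing $\bQ(v)$, with $\one_{\mu'}M=0$ for all $\mu<\lambda$. Then $C_wM=0$ for all $w\in\mathbf c_\mu$ with $\mu<\lambda$.
\end{lem}
\begin{proof}
By a theorem of Tanisaki and Xi \cite[Theorem 4.3]{tx06}, such a $C_w$ lies in $\cH C_{w_{J_{\mu'}}}\cH$ modulo the span of the cells below $\mathbf c_\mu$. Now use induction on $\mu$.
\end{proof}

\section{$W$-graphs}

\subsection{Conventions}
Let $\Gamma$ be a graph with vertex labels $\tau(x)\subset\bZ/n$ and weights $m(y\ra x)$ in a commutative ring. We always assume that $m(y\ra x)=0$ when $\tau(y)\subset\tau(x)$. Then $\Gamma$ is an $\affSn$-graph if
\begin{equation}\label{eq:wgraph}
C_ib_x=\begin{cases}\delta\, b_x& \text{if } i\in\tau(x),\\ \sum_{y:\,i\in\tau(y)}m(y\ra x)\,b_y&\text{if } i\notin\tau(x)\end{cases}
\end{equation}
defines a module $M(\Gamma)$ over the Hecke algebra of $\affSn$. This is equivalent to the definition in \cite[3.2]{kp20}, by transposing matrices and replacing $v$ with $-v$. The image of $\one_K$ on $M(\Gamma)$ is spanned by the $b_x$ with $\tau(x)\supset K$.

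We say that $\Gamma$ \emph{extends} $\adeg_\lambda$ if it has the same vertices and labels and, whenever $\ades(x)$ and $\ades(y)$ are incomparable, $m(y\ra x)$ is $1$ for a Knuth move and $0$ otherwise. By Stembridge's Simplicity Rule \cite{ste08}, the nb-admissible $\affSn$-graphs with simple underlying graph $\adeg_\lambda$ are exactly the $\affSn$-graphs with weights in $\bN$ that extend $\adeg_\lambda$. We call them \emph{admissible extensions} of $\adeg_\lambda$.

\subsection{Reduction at $v=\infty$}
A vector or matrix of rational functions of $v$ is \emph{integral} if its entries have degree at most $0$. Its \emph{reduction}, written with a bar, is its value at $v=\infty$. For adjacent $i,j$ put
\[
\sk_{ij}=(1-\one_{\{j\}})\,C_i\,\one_{\{j\}}.
\]

\begin{lem}\label{lem:red}
Suppose that the weights of an $\affSn$-graph do not involve $v$. Then $\one_K$ and $\sk_{ij}$ are integral, and $\bar\one_K$ is the coordinate projection onto the vertices with $\tau(x)\supset K$. If $j\in\tau(x)$ and $i\notin\tau(x)$, then $\bar\sk_{ij}b_x=\sum m(y\ra x)b_y$, summed over $y$ with $i\in\tau(y)$ and $j\notin\tau(y)$. Otherwise $\bar\sk_{ij}b_x=0$.
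\end{lem}
\begin{proof}
The claim on $\one_{\{i\}}=C_i/\delta$ is clear from \eqref{eq:wgraph}. It implies the claim on $\one_K$, since $C_{w_K}$ is a product of $\ell(w_K)$ generators plus an integer combination of shorter products. The operator $1-\one_{\{j\}}$ kills the $b_y$ with $j\in\tau(y)$ and reduces to the identity on the others. This gives the formula for $\sk_{ij}b_x$ when $j\in\tau(x)$. If $j\notin\tau(x)$, then $\one_{\{j\}}b_x$ is $\delta^{-1}$ times a constant combination of vertices of the previous kind.
\end{proof}

So on an extension of $\adeg_\lambda$ the operator $\bar\sk_{ij}$ performs the Knuth move of type $(i,j)$. On the Kazhdan--Lusztig graph it performs the left star operation \cite{kl79}.

\subsection{Homomorphisms}
For a linear map $\phi$ between modules with bases indexed by words, let $\phi(y,x)$ be the coefficient of the $y$-th basis vector in the image of the $x$-th one.

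\begin{lem}\label{lem:rigid}
Let $W$ be $\affSn$ or $\Sym_n$, and consider only the Knuth moves whose types lie in $W$. Let $M'$ and $M$ be the modules of two $W$-graphs with integer weights. Suppose that their bases $(b'_x)$ and $(b_x)$ are indexed by a union $X$ of Knuth classes and by $\RSYT(\lambda)$, and that the $\bar\sk_{ij}$ act on both by Knuth moves. Let $\phi\colon M'\to M$ be a homomorphism with entries in $\bZ[\delta]$. If $\phi(b'_x)=b_x$ for one $x$ in each class of $X$, then this holds for all $x\in X$.
\end{lem}
\begin{proof}
Let $D$ be the largest degree of an entry. The reduction of $\delta^{-D}\phi$ is nonzero and commutes with the $\bar\sk_{ij}$. If $D>0$, it kills one vertex in each class, hence all vertices, which is absurd. So $\phi$ is constant and commutes with Knuth moves.
\end{proof}

\begin{lem}\label{lem:transport}
Let $\phi\colon M(\Gamma')\to M(\Gamma)$ be a homomorphism, where $\Gamma'$ and $\Gamma$ extend $\adeg_\lambda$ and have weights in $\bZ[\delta]$. Then $\phi(y,x)=0$ unless $\ades(y)\supset\ades(x)$. If a Knuth move of the same type applies to $x$ and to $y$, then $\phi(y,x)=\phi(y^*,x^*)$.
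\end{lem}
\begin{proof}
The first claim holds because $\phi$ preserves the image of each $C_i$. For the second, work over $\bQ(v)$. In either module $M$, the operator $C_i$ induces a map
\[
C_jM/(C_iM\cap C_jM)\longrightarrow C_iM/(C_iM\cap C_jM).
\]
By \eqref{eq:wgraph} this map is $b_x\mapsto b_{x^*}$, and $\phi$ commutes with it.
\end{proof}

\subsection{Transfer operators}
Let $(p,q)$ be two consecutive parts of a composition $\alpha$, and let $M$ be a module. We define \emph{transfers} $\one_\alpha M\to\one_\beta M$ by
\[
F^{(s)}=\qbin{q+s}{s}\one_\beta,\qquad E^{(s)}=\qbin{p+s}{s}\one_\beta .
\]
Here $\beta$ is obtained by replacing $(p,q)$ with $(p-s,q+s)$ in the first case and with $(p+s,q-s)$ in the second. Write $E=E^{(1)}$ and $F=F^{(1)}$. Then $EE^{(s)}=[s+1]E^{(s+1)}$ and $F^{(s)}F=[s+1]F^{(s+1)}$.

\begin{lem}\label{lem:transfer}
Each transfer is the restriction of an element of $\cH_\delta$. In the module of a graph with nonnegative real weights, its entries are nonnegative for every real $v>0$.
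\end{lem}
\begin{proof}
Consider $F^{(s)}$, the other case being symmetric. Let $w$ be the longest element of the factor $\Sym_{q+s}$, and $w'$ that of its subgroup $\Sym_s\times\Sym_q$. Write $C_w=hC_{w'}$ with $h\in\cH_\delta$. On $\one_\alpha M$ we have $C_{w'}=[s]![q]!$ and $C_w=[q+s]!\,\one_\beta$. Hence $F^{(s)}=h$.

For real $v>0$, the $\one_{\{i\}}$ act on the regular representation of the finite Hecke algebra as orthogonal projections, for the form in which the $T_w$ are orthonormal. Therefore $\one_K=\lim_{N\to\infty}(\prod_{i\in K}\one_{\{i\}})^N$. Each factor has nonnegative entries by \eqref{eq:wgraph}.
\end{proof}

\section{An $\affSn$-graph with weights in $\cR$}

\subsection{The module $\cP$}
Let $\cP$ be the free $\bZ[v^{\pm1},z_1^{\pm1},\dots,z_l^{\pm1}]$-module with basis $\RSYT(\lambda)$. It is an $\cH$-module under
\begin{equation}\label{eq:P}
C_ix=\begin{cases}s_ix+v\,x& \text{if } x_i<x_{i+1},\\ s_ix+v^{-1}x&\text{if } x_i>x_{i+1},\\ 0&\text{if } x_i=x_{i+1}\end{cases}\quad(1\le i<n),\qquad \omega x=z_{x_n}\,\sigma x .
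\end{equation}
This is the induced representation $\pi_\lambda$ of \cite{cglp}, written as a left module. It is graded by the degree in $z$. Over the field of fractions, its restriction to $\cH_n$ contains $S^\mu$ with multiplicity $K_{\mu\lambda}$. In particular Lemma \ref{lem:kill} applies to it.

On a finite parabolic subgroup, after the words are rescaled by monomials in $z$, the module $\cP$ is a sum of Deodhar's antispherical modules \cite{deo87}. These have $W$-graph bases that reduce to the words. So Lemma \ref{lem:red} applies, and a check in $\Sym_3$ gives the following. The operator $\bar\one_K$ projects onto the words with $\ades(x)\supset K$, and $\bar\sk_{ij}$ performs the Knuth move of type $(i,j)$, up to a monomial in $z$ which is $1$ for non-cyclic moves.

For sets of letters put $\inv(X,Y)=\#\{(a,b)\in X\times Y\mid a>b\}$. Let $[D]$ be the sum of all orderings of a set $D$, each weighted by $v^{-\#\text{inversions}}$. The concatenations $[D_1][D_2]\cdots$ of content $\lambda$ with $|D_i|=\alpha_i$ form a basis of $\one_\alpha\cP$. We have
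\[
[D]=\sum_{Y\subset D,\ |Y|=s}v^{-\inv(D-Y,Y)}[D-Y][Y].
\]
By \eqref{eq:P}, the idempotent of the symmetric group on the positions of $[X][Y]$, multiplied by $\qbin{|X|+|Y|}{|X|}$, sends $[X][Y]$ to $v^{\inv(Y,X)}[X\cup Y]$ if $X\cap Y=\emptyset$, and to $0$ otherwise. Hence
\begin{equation}\label{eq:EF}
\begin{aligned}
F^{(s)}[D][D']&=\sum_{Y\subset D-D',\ |Y|=s}v^{\inv(D',Y)-\inv(D-Y,Y)}\,[D-Y][D'\cup Y],\\
E^{(s)}[D][D']&=\sum_{Y\subset D'-D,\ |Y|=s}v^{\inv(Y,D)-\inv(Y,D'-Y)}\,[D\cup Y][D'-Y].
\end{aligned}
\end{equation}
In particular, if one of $D,D'$ contains the other, then a transfer sends $[D][D']$ to $[D'][D]$. We call this transfer a \emph{swap}.

Let $\Delta^\circ=[\{1,\dots,\lambda'_1\}][\{1,\dots,\lambda'_2\}]\cdots$, which spans $\one_J\cP$. Put $\cL=\cH_\delta\Delta^\circ$.

\subsection{Operators attached to a block}\label{sec:block}
Fix a block $B$ consisting of $r$ rows of length $c$, and let $A=[1,a]$ be the set of longer rows. Thus $\lambda'_c=a+r$ and $\lambda'_{c+1}=a$. We number the letters of $B$ by $1,\dots,r$ in increasing order. Let $O$ be the sequence of columns $[1,\lambda'_j]$ with $j\ne c,c+1$, and let $[O]$ be the product of their brackets.

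For $0\le q\le r$ let $\alpha(q)$ consist of the sizes of the columns of $O$ followed by $a+r-q$ and $a+q$. In any module let $V_q$ be the image of $\one_{\alpha(q)}$. In $\cP$ it has the basis
\[
u_S=[O]\,[A\cup S^c]\,[A\cup S],\qquad S\subset B,\quad |S|=q,\quad S^c=B-S.
\]
Indeed, a letter $i$ lies in at most $\min(\lambda_i,s)$ of the $s$ largest columns, and for $s\neq c$ the sizes force equality for every $i$.

From now on $E^{(s)}$ and $F^{(s)}$ refer to the last two parts of $\alpha(q)$. Define $\Omega\colon V_q\to V_{r-q}$ by applying $\omega^{a+q}$ and then swapping the first column past those of $O$. Each column of $O$ contains $A\cup B$ or is contained in $A$. So \eqref{eq:EF} gives
\begin{equation}\label{eq:u}
\begin{gathered}
F^{(s)}u_S=\sum_{Y\subset S^c,\,|Y|=s}v^{\inv(S,Y)-\inv(S^c-Y,Y)}u_{S\cup Y},\qquad \Omega u_S=z_Az_S\,u_{S^c},\\
E^{(s)}u_S=\sum_{Y\subset S,\,|Y|=s}v^{\inv(Y,S^c)-\inv(Y,S-Y)}u_{S-Y}.
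\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{eq:ek}
E^{(r-k)}\,\Omega\, F^{(k)}u_\emptyset=z_A\,e_k(B)\,u_\emptyset\qquad(0\le k\le r).
\end{equation}

\begin{lem}\label{lem:R}
We have $\cR\cL\subset\cL$. Moreover, each $z_Ae_k(B)\Delta^\circ$ is obtained from $\Delta^\circ$ by transfers and powers of $\omega$.
\end{lem}
\begin{proof}
The vectors $\Delta^\circ$ and $u_\emptyset$ are obtained from each other by swaps, so the second claim follows from \eqref{eq:ek}. We obtain $z_{A\cup B}^{-1}\Delta^\circ$ by swapping the column $A\cup B$ to the front, applying $\omega^{-a-r}$, and swapping it back. The $f\in\cR$ with $f\Delta^\circ\in\cL$ form a subring, and by Lemma \ref{lem:transfer} we have just shown that it contains generators of $\cR$.
\end{proof}

\subsection{Construction of the graph}
We need the following result on $\cP$.

\begin{thm}[{\cite[Sections 4, 5 and 7]{cglp}}]\label{thm:cglp}
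For every $w\in\extSn$ the matrix of $v^{-\ell(w_J)}C_w$ on $\cP$ is integral, and its reduction is nonzero exactly when $w\in\mathbf c_\lambda$. For $w\in\cC\cap\cC^{-1}$ the reduction has a single nonzero entry, in position $(x^\circ,x^\circ)$. This entry gives a bijection from $\cC\cap\cC^{-1}$ to the set of irreducible characters of $G_\lambda$.
\end{thm}

In \cite{cglp} this is stated for $T_w$, which has the same leading matrix as $C_w$, and for the quotient in which $\omega^n=1$. It lifts to our setting because the matrices are homogeneous in $z$.

Using (K3), choose for each word $x$ a path from $x^\circ$ to $x$ consisting of a rotation $\sigma^{\nu(x)}$ followed by Knuth moves. For standard $x$ use only non-cyclic Knuth moves, with $\nu(x)=0$. For $x^\circ$ use the empty path.

\begin{thm}\label{thm:univ}
The $\cR[\delta]$-module $\cL$ is free on a basis $(\Delta_x)_{x\in\RSYT(\lambda)}$, with $\Delta_{x^\circ}=\Delta^\circ$, that has the following properties.
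\begin{enumerate}
\item $\Delta_x$ is integral and homogeneous of degree $\nu(x)$. Its reduction is $z^{g(x)}x$ for a monomial $z^{g(x)}$.
\item The $\Delta_x$ satisfy \eqref{eq:wgraph} with $\tau=\ades$ and with weights $\bm(y\ra x)$ that are characters of representations of $G_\lambda$, possibly zero, of degree $\nu(x)-\nu(y)$.
\item If $\ades(x)$ and $\ades(y)$ are incomparable, then $\bm(y\ra x)$ is a linear character for a Knuth move and zero otherwise. Also $\omega\Delta_x$ is a linear character times $\Delta_{\sigma x}$.
\item The $\Delta_x$ with $x$ standard have $g(x)=0$. They span a copy of $S^\lambda$ and form an $\Sym_n$-graph with integer weights.
\item If $M$ is as in Lemma \ref{lem:kill} and $\epsilon\in\one_JM$, then there is a unique $\cH_\delta$-homomorphism $\phi_\epsilon\colon\cL\to M$ with $\phi_\epsilon(\Delta^\circ)=\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
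For $w$ whose right descent set contains $J$, put $p_w=C_w\Delta^\circ/\pi_J$. The map $C_w\mapsto p_w$ is the surjection $\cH_\delta C_{w_J}\to\cL$ that sends $hC_{w_J}$ to $h\Delta^\circ$. By Lemma \ref{lem:kill}, $p_w=0$ for $w\notin\cC$. For $w\in\cC$ the vector $p_w$ is integral by Theorem \ref{thm:cglp}. Its reduction is nonzero, because $C_w=C_w\one_J$ and $\bar\one_J$ is the projection onto $x^\circ$. The map $w\mapsto\bar p_w$ commutes with $\omega$, the $\bar\one_K$ and the $\bar\sk_{ij}$.

Let $\fs$ be an irreducible character. Take the corresponding element of $\cC\cap\cC^{-1}$ and follow the path to $x$, using $\omega$ and star operations. We arrive at an element $w(x,\fs)\in\cC$ with
\[
\bar p_{w(x,\fs)}=\fs\, z^{g(x)}x,
\]
where the monomial $z^{g(x)}$ depends only on the path. The left descent set of $w(x,\fs)$ is therefore $\ades(x)$. Conversely, suppose that $x$ occurs in $\bar p_w$. The reversed path carries $w$ to an element $w'$ with $\bar\one_J\bar p_{w'}\ne0$. Then $w'\in\cC\cap\cC^{-1}$, so $w$ is some $w(x,\fs)$.

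Thus the $\bar p_w$, $w\in\cC$, are linearly independent over $\bZ$. Consequently the $p_w$ form a $\bZ[\delta]$-basis of $\cL$. Moreover an integral element of $\cL$ is an integer combination of them, and so it is determined by its reduction. Put $\Delta_x=p_{w(x,1)}$. By Lemma \ref{lem:R}, $\fs\Delta_x$ is an integral element of $\cL$, so $\fs\Delta_x=p_{w(x,\fs)}$. This proves freeness and (1).

Let $\mu(\cdot,\cdot)$ be the symmetric weight function of the Kazhdan--Lusztig graph, which is nonnegative \cite{kl80}. Then (2) holds with
\[
\bm(y\ra x)=\sum_\fs\mu\big(w(y,\fs),w(x,1)\big)\,\fs\qquad\text{for } \ades(y)\not\subset\ades(x).
\]
A Kazhdan--Lusztig edge between elements with incomparable left descent sets is a star operation and has weight $1$ \cite{kl79}. On the reductions $\bar p_w$, star operations and $\omega$ act by Knuth moves and $\sigma$, times monomials. This gives (3).

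The module $\cH_n\Delta^\circ$ is a copy of $S^\lambda$, and it has the basis $p_w$, $w\in\cC\cap\Sym_n$. The $\Delta_x$ with $x$ standard are among these vectors, and there are $\dim S^\lambda$ of them. This gives (4). Finally, the map $hC_{w_J}\mapsto h\epsilon$ kills the $C_w$ with $w\notin\cC$ by Lemma \ref{lem:kill}, so it factors through $\cL$. This gives (5).
\end{proof}

\subsection{Specializations}
A \emph{parameter} is a ring homomorphism $\chi$ from $\cR$ to the integer matrices with rows and columns indexed by $\bZ/d$, subject to two conditions. Every $\chi(z_B)$ is the identity, and for homogeneous $f$ the entry $\chi(f)_{t',t}$ vanishes unless $t'=t+\deg f$. Equivalently, a parameter is a family of commuting matrices $\chi(e_k(B))$, $0<k<|B|$, with this support condition. Define a graph $\awg_\lambda(\chi)$ on $\RSYT(\lambda)$, with labels $\ades$, by
\[
m(y\ra x)=\chi\big(\bm(y\ra x)\big)_{-\nu(y),\,-\nu(x)}.
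\]
We call $\chi$ \emph{nonnegative} if all these weights are nonnegative.

Let $H_\chi=\bigoplus_{t\in\bZ}\bZ[\delta]\epsilon_t$, with $f\epsilon_t=\chi(f)_{t+\deg f,\,t}\,\epsilon_{t+\deg f}$. The degree zero part of $\cL\otimes_{\cR[\delta]}H_\chi$ has the basis $\Delta_x\otimes\epsilon_{-\nu(x)}$, and it is the module of $\awg_\lambda(\chi)$. By Theorem \ref{thm:univ}, $\awg_\lambda(\chi)$ is therefore an $\affSn$-graph extending $\adeg_\lambda$.

Suppose that $\gamma\in\prod_BSL_{|B|}(\mathbb C)$ has integer character values. It defines a parameter $\chi_\gamma$ by $\chi_\gamma(f)_{t+\deg f,\,t}=f(\gamma)$. If the eigenvalues of $\gamma$ are positive, then $\chi_\gamma$ is nonnegative. Taking $\gamma=1$ gives the following.

\begin{cor}\label{cor:exist}
For every $\lambda$, the graph $\awg_\lambda(\chi_1)$, whose weights are the dimensions of the $\bm(y\ra x)$, is an admissible extension of $\adeg_\lambda$.
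\end{cor}

\begin{example}\label{ex:22}
Let $\lambda=(2,2)$. The components of $\adeg_\lambda$ are the paths $1122-1212-2211$ and $1221-2121-2112$. The only other possible edges go from $1212$ to $1221$ and $2112$, and from $2121$ to $1122$ and $2211$. By \eqref{eq:ek} and rotation, each has weight $z_1+z_2$ up to a power of $z_1z_2$. A parameter is a matrix $\left(\begin{smallmatrix}0&p\\p'&0\end{smallmatrix}\right)$. It gives weight $p$ to one pair of these edges and weight $p'$ to the other.
\end{example}

\section{Classification of admissible extensions}

\subsection{Statement}
We now come to the main theorem.

\begin{thm}\label{thm:main}
For every partition $\lambda$ of $n$, the map $\chi\mapsto\awg_\lambda(\chi)$ is a bijection from the set of nonnegative parameters to the set of admissible extensions of $\adeg_\lambda$. Distinct parameters give non-isomorphic graphs.
\end{thm}

Fix an admissible extension $\Gamma$. We first attach to it a parameter whose entries are polynomials in $\delta$. The main work is to show that these entries are constants, and this is where nonnegativity is essential.

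\subsection{The parameter of a graph}\label{sec:param}
Induce $M(\Gamma)$ to $\cH$. The result is a graded module $M=\bigoplus_{t\in\bZ}M_t$ with basis $b_{x,t}$, where $M_0=M(\Gamma)$ and $\omega b_{x,t}=b_{\sigma x,t+1}$. Each $M_t$ is the module of a rotated copy of $\Gamma$, which is again an admissible extension. By (K2), Lemma \ref{lem:kill} applies to $M$.

The vectors $\epsilon_t=b_{x^\circ,t}$ form a basis of $\one_JM$. Let $H$ be their $\bZ[\delta]$-span. By Theorem \ref{thm:univ}(5), the formula $f\epsilon=\phi_\epsilon(f\Delta^\circ)$ makes $H$ a graded $\cR[\delta]$-module. The maps $\phi_\epsilon$ combine to a graded homomorphism
\[
\phi\colon N=\cL\otimes_{\cR[\delta]}H\longrightarrow M,
\]
whose entries lie in $\bZ[\delta]$.

The element $z_{A\cup B}$ is invertible, so it sends each $\epsilon_t$ to $\pm\epsilon_{t+a+r}$. The sign is $+$ by Lemmas \ref{lem:R} and \ref{lem:transfer}. Thus every linear character acts on $H$ as the shift by its degree.

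Put $b'_{x,t}=\Delta_x\otimes\epsilon_{t-\nu(x)}$. By Theorem \ref{thm:univ}(3), each $N_t$ is the module of an extension of $\adeg_\lambda$ with weights in $\bZ[\delta]$, and $\omega b'_{x,t}=b'_{\sigma x,t+1}$. Write $\phi_t$ for the matrix of $\phi$ in degree $t$. Lemma \ref{lem:transport} applies to it, and
\begin{equation}\label{eq:rot}
\phi_t(y,x)=\phi_{t+1}(\sigma y,\sigma x).
\end{equation}
We call a word $x$ \emph{good} if $\phi(b'_{x,t})=b_{x,t}$ for all $t$. The word $x^\circ$ is good, and so are its rotations.

\subsection{Two families of good words}
Let $\Pi\in\cH_n$ be the central idempotent belonging to $S^\lambda$.

\begin{lem}\label{lem:std}
Standard words are good. On $M$ the operator $\Pi$ is integral, and its reduction is the coordinate projection onto the standard vertices.
\end{lem}
\begin{proof}
The first claim follows from Theorem \ref{thm:univ}(4) and Lemma \ref{lem:rigid} for $\Sym_n$. Hence the standard vertices of $M_t$ span a copy of $S^\lambda$. This copy is the whole isotypic component, since $\one_JM_t$ is a line. So $\Pi$ fixes the standard vertices and maps into their span.

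Let $D\geq0$ be the largest degree of an entry of $\Pi$ on $M_t$, and let $\Pi'$ be the reduction of $v^{-D}\Pi$. Suppose that $\Pi'(y,x)\ne0$, so that $y$ is standard. Let $\sk$ be the product of the operators $\sk_{ij}$ along a non-cyclic Knuth path from $y$ to $x^\circ$. Then $\Pi'\bar\one_J\bar\sk\, b_{x,t}=\bar\one_J\bar\sk\,\Pi'b_{x,t}\ne0$. So the same path carries $x$ to $x^\circ$, and $x=y$. Therefore $\Pi'$ is supported on the standard diagonal entries, where $\Pi$ equals $1$. The second claim follows.
\end{proof}

Fix a block $B$ with $r\ge2$, and use the notation of \ref{sec:block}. For $i\in B$ put
\[
x^{(i)}=O\,(A\cup B-\{i\})\,(A\cup\{i\}),\qquad \tilde x^{(i)}=O\,(A\cup\{i\})\,(A\cup B-\{i\}).
\]
These are all the words whose descent sets contain $J_{\alpha(1)}$ and $J_{\alpha(r-1)}$, respectively. The words $x^{(r)}$ and $\tilde x^{(1)}$ are standard. For $i<r$ the word $x^{(i)}$ has shape $\mu$, where $\mu$ is obtained from $\lambda$ by moving one box from the last row of $B$ to the first row of $B$.

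\begin{lem}\label{lem:good}
All the words $x^{(i)}$ are good.
\end{lem}
\begin{proof}
We have $\sigma^{a+r-1}\tilde x^{(i)}=(A\cup B-\{i\})\,O\,(A\cup\{i\})$. Knuth moves carry the first column past $O$ and produce $x^{(i)}$. Since the columns involved are nested, (K1) and (K2) show that one sequence of move types works for all $i$. By \eqref{eq:rot} and Lemma \ref{lem:transport},
\[
\phi_t(\tilde x^{(i)},\tilde x^{(j)})=\phi_{t+a+r-1}(x^{(i)},x^{(j)})\qquad(1\le i,j\le r).
\]

Now let $i<r$. The last two columns of $x^{(i)}$ and those of $\tilde x^{(i+1)}$ have the same insertion tableau, with columns $A\cup B-\{i+1\}$ and $A\cup\{i+1\}$. By (K2) their recording tableaux do not depend on $i$. So again one sequence of move types carries $x^{(i)}$ to $\tilde x^{(i+1)}$ for all $i<r$. Hence
\[
\phi_t(x^{(i)},x^{(j)})=\phi_{t+a+r-1}(x^{(i+1)},x^{(j+1)})\qquad(1\le i,j<r).
\]

By Lemma \ref{lem:std} and the first identity, $\phi_t(x^{(i)},x^{(j)})$ equals the Kronecker symbol of $i$ and $j$ when $j=r$ or $j=1$. The second identity reduces the case $i\le j$ to $j=r$, and the case $i\geq j$ to $j=1$. No other word occurs in $\phi(b'_{x^{(j)},t})$, by the first claim of Lemma \ref{lem:transport}.
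\end{proof}

\subsection{The parameter is constant}

\begin{prop}\label{prop:const}
Every element of $\cR$ acts on $H$ by a matrix with integer entries.
\end{prop}
\begin{proof}
It suffices to treat $f=z_Ae_k(B)$ with $0<k<r$. Consider the vectors and the operator
\[
u=F^{(k)}u_\emptyset\in V_k,\qquad y=E^{(r-k-1)}\Omega u\in V_1,\qquad \Theta=E^{(r-k-1)}\Omega F^{(k-1)}\colon V_1\to V_1 .
\]
Both vectors lie in $\cL$, by Lemma \ref{lem:transfer}.

\emph{Step 1: the vectors $u$ and $y$.} Write $S'=B-S-\{j\}$. By \eqref{eq:u},
\[
u=\sum_{|S|=k}v^{-\inv(S^c,S)}u_S,\qquad
y=z_A\sum_{|S|=k}\ \sum_{j\notin S}v^{-\inv(j,S)-\inv(S',j)}\,z_S\,u_{\{j\}} .
\]
Both are integral. Their reductions consist of one term, with $S=[r-k+1,r]$ and $j=r-k$. By Theorem \ref{thm:univ}, $u$ is a linear character times $\Delta_x$ for a standard word $x$, and $y$ is a linear character times $\Delta_{x^{(r-k)}}$.

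The vector $F^{(k-1)}y$ is integral too. Indeed, $F^{(k-1)}u_{\{j\}}$ is a sum over partitions $B-\{j\}=Y\sqcup Y'$ with $|Y|=k-1$, and the exponent of $v$ is $\inv(j,Y)-\inv(Y',Y)$. If $Y'$ contains a letter larger than $j$, this exponent is at most $0$. Otherwise $Y$ contains all $r-j$ such letters. In that case $\inv(j,Y)=k-1-(r-j)<\inv(j,S)$ for every $S$ in the formula for $y$.

\emph{Step 2: the diagonal of $\Theta$ vanishes.} The vector $F^{(k-1)}u_{\{j\}}$ involves only $u_S$ with $j\in S$. So $\Theta u_{\{j\}}$ involves only $u_{\{i\}}$ with $i\ne j$, and $\Theta$ has trace zero on $V_1\subset\cP$. In the basis $\Delta_{x^{(i)}}$ its entries are nonnegative for all positive $v,z_1,\dots,z_l$, by Theorem \ref{thm:univ} and Lemma \ref{lem:transfer}. Hence its diagonal entries in this basis vanish identically. In particular,
\begin{equation}\label{eq:theta}
\Theta y\in\sum_{i\ne r-k}\cR[\delta]\,\Delta_{x^{(i)}} .
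\end{equation}

\emph{Step 3: decomposing $F^{(k-1)}y$.} Only the isotypic components $S^\lambda$ and $S^\mu$ of $\cP$ meet $V_1$, and only $S^\lambda$ meets $V_0$. So $E$ kills $y^+=(1-\Pi)y$, and $\Pi y$ is a multiple of $Fu_\emptyset$. We have $EFu_\emptyset=[r]u_\emptyset$, and $Ey=[r-k]fu_\emptyset$ by \eqref{eq:ek}. Hence $\Pi y=\frac{[r-k]}{[r]}f\,Fu_\emptyset$, and
\[
F^{(k-1)}y=\xi\, fu+F^{(k-1)}y^+,\qquad \xi=\frac{[k][r-k]}{[r]},\qquad\deg\xi=-1 .
\]
It follows that $y^+$ and $y$ have the same reduction, and that $F^{(k-1)}y^+$ is integral.

The module $\cH_ny^+$ is a copy of $S^\mu$, and $\dim\one_{\alpha(k)}S^\mu=K_{\mu',\alpha(k)}=1$. In particular, some standard tableau of shape $\mu$ has descent set containing $J_{\alpha(k)}$. So there is a non-cyclic Knuth path from $x^{(r-k)}$ to a word with this property. Let $\sk$ be the corresponding product of operators $\sk_{ij}$. Then $\one_{\alpha(k)}\sk\,y^+$ is integral with nonzero reduction, and it spans the line that contains $F^{(k-1)}y^+$. Therefore
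\begin{equation}\label{eq:dec}
F^{(k-1)}y=\xi\,fu+\eta\,\one_{\alpha(k)}\sk\,(1-\Pi)y\qquad\text{for some integral }\eta\in\bQ(v).
\end{equation}

\emph{Step 4: passing to $M$.} Let $\epsilon=\epsilon_t$, and write $f\epsilon=p\,\epsilon'$ with $\epsilon'=\epsilon_{t+\deg f}$ and $p\in\bZ[\delta]$. By Step 1 and Lemmas \ref{lem:std} and \ref{lem:good}, the vectors
\[
\beta=\phi_\epsilon(y),\qquad\beta'=\phi_{\epsilon'}(y),\qquad\beta''=\phi_{\epsilon'}(u)
\]
are vertices of $M$. The first two lie over the word $x^{(r-k)}$, and the third is standard. Applying $\phi_\epsilon$ to \eqref{eq:dec} gives
\[
F^{(k-1)}\beta=\xi\,p\,\beta''+\eta\,\one_{\alpha(k)}\sk\,(1-\Pi)\beta .
\]
By Lemmas \ref{lem:red} and \ref{lem:std}, the last term is integral and its reduction is a multiple of a non-standard vertex. So the coefficient $\kappa$ of $\beta''$ in $F^{(k-1)}\beta$ is $\xi p$ plus terms of negative degree.

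On the other hand, $E^{(r-k-1)}\Omega\beta''=\beta'$. For $v>0$ all transfers on $M$ have nonnegative entries. Hence the coefficient of $\beta'$ in $\Theta\beta$ is at least $\kappa$, and $\kappa\geq0$. But $\Theta\beta=\phi_\epsilon(\Theta y)$ involves no vertex over $x^{(r-k)}$, by \eqref{eq:theta} and Lemma \ref{lem:good}. Thus $\kappa=0$, and $\xi p$ has negative degree. Since $\deg\xi=-1$, the polynomial $p$ is a constant.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section 4 that a nonnegative parameter gives an admissible extension. Conversely, let $\Gamma$ be an admissible extension. By Proposition \ref{prop:const}, $\cR$ acts on $H$ by integer matrices. These commute with the shifts by each $|B|$, so their entries are periodic modulo $d$. Thus $H=H_\chi$ for a parameter $\chi$, and $N_0$ is the module of $\awg_\lambda(\chi)$. By (K3), each component of $\adeg_\lambda$ contains a rotation of $x^\circ$, which is good. Lemma \ref{lem:rigid} now shows that $\phi_0$ is the identity matrix. Hence $\Gamma=\awg_\lambda(\chi)$, and $\chi$ is nonnegative.

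If we start from $\Gamma=\awg_\lambda(\chi)$, then $M=\cL\otimes H_\chi$, and the construction in \ref{sec:param} returns $\chi$. So the map is injective. Finally, an isomorphism between two extensions preserves labels and Knuth moves. It fixes each $\sigma^jx^\circ$, which is the only word whose descent set contains $J+j$. By (K3) it is the identity.
\end{proof}

\begin{cor}\label{cor:unique}
If the parts of $\lambda$ are distinct, then $\adeg_\lambda$ has exactly one admissible extension. Otherwise it has infinitely many, pairwise non-isomorphic. If $d=1$, then every admissible extension is invariant under rotation.
\end{cor}
\begin{proof}
If all blocks are singletons, then $\chi_1$ is the only parameter. Otherwise choose a block $B$ with $|B|\geq2$ and an integer $p\ge2$. Let $\gamma$ have eigenvalues $\zeta,\zeta^{-1},1,\dots,1$ on $B$, where $\zeta+\zeta^{-1}=p$, and let it be the identity on the other blocks. The parameters $\chi_\gamma$ are nonnegative and pairwise distinct. If $d=1$, then a parameter is a homomorphism $\cR\to\bZ$ sending linear characters to $1$, and the last claim follows from Theorem \ref{thm:univ}(3).
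\end{proof}

\section{Periodic $W$-graphs}

\subsection{The periodic module}
We follow the notation of \cite[Section 10]{kp20}. The vertices of Lusztig's graph $\pwg_\lambda$ are the alcoves in a region $\fA_\lambda$. They represent the cosets of $\prod_i\overline{\Sym_{\lambda_i}}$ in $\affSn$.

Let $\extSn$ act on the symbols $z^\rho x$, with $\rho\in\bZ^l$, as follows: $s_1,\dots,s_{n-1}$ exchange letters, and $\omega$ acts as in \eqref{eq:P}. The symbols of degree zero form one $\affSn$-orbit, and the stabilizer of the weakly decreasing word is the subgroup above. So we may identify $\fA_\lambda$ with this orbit. By \cite[10.3--10.5]{kp20}, the label of $\sA=z^\rho x$ is $\ades(x)$, and translations act as multiplication by monomials of degree zero.

The periodic module has basis $\fA_\lambda$. In it, $C_i$ sends $\sA=z^\rho x$ to
\[
s_i\sA+v^{-1}\sA,\qquad s_i\sA+v\sA,\qquad\text{or}\qquad\delta\sA,
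\]
according as $x_i<x_{i+1}$, $x_i>x_{i+1}$ or $x_i=x_{i+1}$. We use the following properties of the canonical basis $\sA^\flat$ of \cite[Section 11]{lus97}. It is compatible with translations. The difference $\sA^\flat-\sA$ is a combination of alcoves with coefficients in $v^{-1}\bZ[v^{-1}]$, and this combination is finite by \cite{var04}. Finally, $C_i\sA^\flat=\delta\sA^\flat$ if $i$ is not in the label of $\sA$, and otherwise
\[
C_i\sA^\flat=\sum\mu(\sA\ra\sA')\,\sA'^\flat,
\]
summed over the $\sA'$ whose label omits $i$. The integers $\mu(\sA\ra\sA')$ are the edge weights of $\pwg_\lambda$, oriented according to the definition of a $W$-graph in \cite[3.2]{kp20}. The quotient graph $\qwg_\lambda$ has weights $\sum_\rho\mu(x\ra z^\rho y)$.

\subsection{Nonnegativity of the weights}

\begin{thm}\label{thm:per}
For every $\lambda$ and all $x,y\in\RSYT(\lambda)$,
\[
\sum_\rho\mu(x\ra z^\rho y)\,z^{-\rho}=z^{g(x)-g(y)}\,\bm(x\ra y).
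\]
In particular, the edge weights of $\pwg_\lambda$ are nonnegative, and $\qwg_\lambda=\awg_\lambda(\chi_1)$ is an admissible extension of $\adeg_\lambda$. If the parts of $\lambda$ are distinct, it is the only one.
\end{thm}
\begin{proof}
Denote the left side by $m(x\ra y)$. The periodic module is free over the ring spanned by the monomials of degree zero, with basis the words. Let $L_i$ be the matrix of $C_i$ in this basis. Let $Q$ be the matrix with columns $x^\flat$, and put $L_i'=Q^{-1}L_iQ$. For a matrix $Y$, let $Y^\dagger$ be its transpose with $v$ replaced by $-v$ and each $z_j$ by $z_j^{-1}$.

Comparison with \eqref{eq:P} shows that $(L_i-\delta)^\dagger$ is the matrix of $C_i$ on $\cP$. Likewise $(L'_i-\delta)^\dagger$ is the matrix \eqref{eq:wgraph} with weights $m$. Hence the columns $b_x$ of $(Q^\dagger)^{-1}$ form a basis of $\cP$, over the field of fractions, that satisfies \eqref{eq:wgraph}. Each $b_x$ is integral and reduces to $x$.

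The vectors $\omega^j\Delta^\circ$ and $b_{\sigma^jx^\circ}$ both span the image of $\one_{J+j}$. So $\omega^j\Delta^\circ$ is a monomial times $f_jb_{\sigma^jx^\circ}$, where $f_j$ is an integral scalar with reduction $1$. By construction, $\Delta_x=h\,\omega^{\nu(x)}\Delta^\circ$ for some $h\in\cH_\delta$ of degree zero. Thus the coordinates of $\Delta_x/f_{\nu(x)}$ in the basis $(b_y)$ are polynomials in $\delta$. They are also integral, so they are constant, and therefore
\[
\Delta_x=f_{\nu(x)}\,z^{g(x)}\,b_x .
\]
It follows that $m(x\ra y)=z^{g(x)-g(y)}\,\bm(x\ra y)\,f_{\nu(x)}/f_{\nu(y)}$. Letting $v\to\infty$ proves the formula.

Its right side has nonnegative coefficients, being a monomial times the character of a representation. Setting every $z_j=1$ gives $\qwg_\lambda=\awg_\lambda(\chi_1)$. The remaining claims are Corollaries \ref{cor:exist} and \ref{cor:unique}.
\end{proof}

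\subsection{Two-row shapes}
Let $\awg_\lambda$ be the admissible extension constructed in \cite[Section 4]{kp20} for a two-row shape. All its edges have weight $1$.

\begin{cor}
For $\lambda=(\lambda_1,\lambda_2)$, the graphs $\awg_\lambda$ and $\qwg_\lambda$ are isomorphic if and only if $\lambda_1>\lambda_2$.
\end{cor}
\begin{proof}
If $\lambda_1>\lambda_2$, apply Theorem \ref{thm:per}. If $\lambda_1=\lambda_2$, use \ref{sec:block} with $r=2$ and $a=0$. Then $E\colon V_1\to V_0$ is $C_{n-1}$. By \eqref{eq:ek} and Step 1 in the proof of Proposition \ref{prop:const}, the edge from $(12)^{\lambda_1}$ to $(12)^{\lambda_1-1}21$ has weight $z_1+z_2$, up to a linear character. Its weight in $\qwg_\lambda$ is therefore $2$.
\end{proof}

\begin{rmk}
The last theorem in the arXiv version of \cite{kp20} asserts this isomorphism for equal rows as well, assuming nonnegativity. Its proof counts one alcove of a translation orbit where, by Theorem \ref{thm:per}, two alcoves contribute. For equal rows, $\awg_\lambda$ corresponds to the parameter $\chi(z_1+z_2)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\qwg_\lambda$ to twice this matrix. The construction and the uniqueness results of \cite{kp20} are not affected.
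\end{rmk}

\end{document}
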